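# Torsional rigidity and the borderline case for $L^2$-critical NLS ground states on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of the $L^2$-critical NLS energy on noncompact metric graphs were classified by Adami, Serra and Tilli for the extended nonlinearity, and by Dovetta and Tentarelli for the localized one. In the last of their four topological classes, both classifications assume that the critical mass of the graph is smaller than that of the line. We remove this assumption for the localized problem, and for the extended problem on graphs with at least three half-lines. For both problems we determine exactly which topologies make the assumption automatic. We also give the first graphs in this class for which it fails, and compute the exact threshold for the extended problem on signpost graphs. The main tool is a new bound for the Gagliardo–Nirenberg constant in terms of torsional rigidity.

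## 1. Introduction

### 1.1 Known results

Let $G$ be a connected noncompact metric graph with finitely many edges. Let $K\ne\emptyset$ be its compact core, the union of the bounded edges. Functions are real valued, and $\|\cdot\|$ is the $L^2$ norm. For $X=K$ (localized problem) or $X=G$ (extended problem), a *ground state of mass $\mu$* is a minimizer of
$$\frac12\int_G|u'|^2-\frac16\int_Xu^6\qquad\text{on }\{u\in H^1(G):\|u\|^2=\mu\}.$$
Put
$$Q_X(u)=\frac{\int_Xu^6}{\|u\|^4\|u'\|^2},\qquad C_X=\sup_{u\ne0}Q_X(u),\qquad \mu_X=\sqrt{3/C_X}.$$
On the line, $C_{\mathbb R}=4/\pi^2$ and $\mu_{\mathbb R}=\pi\sqrt3/2$. On the half-line the best constant is $4C_{\mathbb R}$, and it is attained by half-solitons.

We call a bounded edge a *bridge* if removing its interior leaves a compact connected component. Thus a cut edge with half-lines on both sides is not a bridge.

The problem was solved in [3] for $X=G$ and in [6] for $X=K$ when $G$ has a terminal edge, a cycle covering, or exactly one half-line. The remaining graphs are those of **type (iv)**: they have no vertex of degree one, at least two half-lines, and at least one bridge. We use the following results from [3, Sections 2–3] and [6, Theorem 1.1 and Section 2].

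**(K1)** We have $\mu_{\mathbb R}/2\le\mu_G\le\mu_K\le\mu_{\mathbb R}$. Ground states can exist only for $\mu\in[\mu_X,\mu_{\mathbb R}]$. Those of mass $\mu_X$ are exactly the maximizers of $Q_X$ with that mass.

**(K2)** If $G$ is of type (iv) **and $\mu_X<\mu_{\mathbb R}$**, then ground states exist for every $\mu\in[\mu_X,\mu_{\mathbb R}]$.

For type (iv) it is also known that $\mu_X>\mu_{\mathbb R}/2$ [6, 9]. Consider the signpost made of a circle joined to a line by a stem. It satisfies $\mu_G<\mu_{\mathbb R}$ [3]. It satisfies $\mu_K<\mu_{\mathbb R}$ when the stem is long, and $\mu_K\to\mu_{\mathbb R}$ as the stem shrinks [6].

The case $\mu_X=\mu_{\mathbb R}$ was left open. Adami, Serra and Tilli [3, Introduction] conjectured that, in type (iv), topology alone in general decides neither whether $\mu_G<\mu_{\mathbb R}$, nor whether a ground state exists when $\mu_G=\mu_{\mathbb R}$. Pierotti and Soave [8, Section 1.1] record that nothing is known when $\mu_G=\mu_{\mathbb R}$, and that finding even one such graph of type (iv) is an open problem. I know of no later progress on these questions.

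### 1.2 New results

Throughout, $G$ is of type (iv). Let $b$ be a bridge.

- Its *head* $H_b$ is the compact component cut off by $b$. It is rooted at the endpoint of $b$ that it contains. The other endpoint is the *foot* of $b$.
- $D_b$ is the open set $H_b\cup b$ with the foot removed.

The *torsional rigidity* of a bounded open set $\Omega\subset G$ is
$$T(\Omega)=\sup_v\Big(2\int v-\int|v'|^2\Big)=\sup_{v\neq0}\frac{(\int v)^2}{\int|v'|^2},$$
where $v\in H^1(G)$ vanishes outside $\Omega$. For a compact rooted graph $\Gamma$, define $T(\Gamma)$ in the same way, with $v$ vanishing at the root. These numbers are computed by solving a finite linear system. Set
$$\tau=\max\Big\{\frac1{12},\ \max_{b\text{ bridge}}\frac{T(D_b)}{|D_b|^3}\Big\}.$$

**Theorem A (torsion bound).** *We have $\tau<1/3$ and*
$$\mu_K\ge\mu_G\ge\frac{\mu_{\mathbb R}}{\sqrt{12\tau}}.$$
*If $T(D_b)\le|D_b|^3/12$ for every bridge $b$, then $\mu_K=\mu_G=\mu_{\mathbb R}$, and neither problem has a ground state of any mass.*

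A *tower* is obtained by gluing two copies of $[0,h]$ at the points of a finite set containing $0$ and $h$. Its root is the point $h$. These are the compact parts of the "towers of bubbles" of [1]. The simplest tower is a circle.

**Theorem B (short bridges).** *Fix the lengths of all edges that are not bridges.*

*(a) If some head is a tower (as a rooted graph), then $\mu_G\le\mu_K<\mu_{\mathbb R}$ for all lengths of the bridges.*

*(b) Otherwise, if the total length of the bridges is small enough, then $T(D_b)<|D_b|^3/12$ for all $b$. Hence $\mu_G=\mu_K=\mu_{\mathbb R}$ and there are no ground states.*

Now fix only the combinatorial graph. Let $\mathcal L=(0,\infty)^{\{\text{bounded edges}\}}$ be the space of its metrics, and let
$$U_X=\{\boldsymbol\ell\in\mathcal L:\mu_X<\mu_{\mathbb R}\}.$$
Closures and boundaries are taken in $\mathcal L$. Statement (K2) covers $U_X$, and the next theorem treats its complement.

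**Theorem C (the borderline case).** *Let $X\in\{K,G\}$. The set $U_X$ is open and nonempty.*

*(a) $U_X=\mathcal L$ if and only if some head is a circle. For every other topology, both $\partial U_X$ and $\mathcal L\setminus\overline{U_X}$ are nonempty.*

*(b) If $\boldsymbol\ell\notin\overline{U_X}$, there is no ground state of any mass. The metrics outside $U_X$ that admit a ground state form a Lebesgue null set.*

*(c) Suppose that $X=K$, or that $G$ has at least three half-lines. If $\boldsymbol\ell\in\partial U_X$, then $\mu_X=\mu_{\mathbb R}$ and a ground state of mass $\mu_{\mathbb R}$ exists.*

In particular, part (iv) of [6, Theorem 1.1] takes the following unconditional form.

> The localized problem has a ground state of mass $\mu$ if and only if $\boldsymbol\ell\in\overline{U_K}$ and $\mu\in[\mu_K,\mu_{\mathbb R}]$.

Theorem C also proves both parts of the conjecture in [3].

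A *signpost* consists of a compact rooted graph $\Gamma$ in which every edge lies on a cycle, a stem of length $\ell$ attached at the root, and $k\ge2$ half-lines attached at the other end of the stem. Put $L=|\Gamma|$ and
$$\ell_0=\Big(\tfrac43L^3-4T(\Gamma)\Big)^{1/3}-L.$$
By Lemma 2.2 below, $\ell_0\ge0$, with equality exactly for towers.

**Theorem D (signposts).**

*(a) Let $X=G$ and $k=2$. Then $\mu_G<\mu_{\mathbb R}$ if and only if $\ell>\ell_0$. For $\ell\le\ell_0$ there are no ground states.*

*(b) Let $X=K$ and $k\ge2$, and suppose $\Gamma$ is not a tower. There is $\ell_*\in(\ell_0,\frac35L)$ such that:*

- *for $\ell<\ell_*$, $\mu_K=\mu_{\mathbb R}$ and there are no ground states;*
- *for $\ell=\ell_*$, $\mu_K=\mu_{\mathbb R}$ and a ground state of this mass exists;*
- *for $\ell>\ell_*$, $\mu_K<\mu_{\mathbb R}$.*

For example, join the centre of a figure eight with two unit loops to a line by a stem of length $\ell$. Then $L=2$ and $T(\Gamma)=1/6$, so
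$$\mu_G=\mu_{\mathbb R}\iff\ell\le\sqrt[3]{10}-2.$$

Theorem D(a) at $\ell=\ell_0$ shows that the hypothesis in Theorem C(c) cannot be dropped. For the extended problem with exactly two half-lines, we do not decide existence at every point of $\partial U_G$ for general graphs.

## 2. Level sets and torsion

Call $u\in H^1(G)$ *tame* if $u\ge0$, $u\not\equiv0$, and the edges can be cut into finitely many intervals, inside each of which $u$ is either constant or $C^1$ with $u'\ne0$. By piecewise linear approximation, $C_X$ is the supremum of $Q_X$ over tame functions.

Let $u$ be tame and $M=\max u$. A level $t\in(0,M)$ is *regular* if it is not the value of $u$ at an endpoint of one of these intervals. Put $m(t)=|\{u>t\}|$. For regular $t$, put
$$N(t)=\#u^{-1}(t),\qquad p(t)=\sum_{u(x)=t}|u'(x)|,\qquad\text{and note that}\quad -m'(t)=\sum_{u(x)=t}\frac1{|u'(x)|}.$$
The function $N$ is constant on each of the finitely many intervals of regular levels. We will use the following count.

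**Branch count.** If $t\in(0,M]$ and $u^{-1}(t)$ is finite, then $N(t+)$ ascending and $N(t-)$ descending branches leave the points of $u^{-1}(t)$, where $N(M+)=0$. So the degrees of these points add up to $N(t+)+N(t-)$. Every point has degree at least two. In particular, $N(M-)\ge2$ if $u^{-1}(M)$ is finite.

Let $u^*\in H^1(0,\infty)$ be the decreasing rearrangement of $u$ (see [1]). It is equimeasurable with $u$, and $u^*(m(t))=t$ for regular $t$. Define $\rho_u:(0,\infty)\to[0,1]$ by
$$\rho_u(m(t))=\frac1{p(t)\,|m'(t)|}\quad\text{for regular }t,$$
and $\rho_u=0$ elsewhere. On the latter set $u^*$ takes finitely many values, so $(u^*)'=0$ almost everywhere there. We use the convention $0/0=0$. Under the substitution $s=m(t)$, the measure $\rho_u\,ds$ becomes $dt/p(t)$.

The supremum defining $T(\Omega)$ is attained by the *torsion function* $\psi$. It solves $-\psi''=1$ in $\Omega$ with Kirchhoff conditions, and $T(\Omega)=\int\psi=\int|\psi'|^2$. It has no local minimum in $\Omega$, so it is positive there. For the sets used below it is piecewise quadratic, hence tame. A compact rooted graph is included in this setting by attaching two half-lines at its root.

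**Lemma 2.1.** *Let $u$ be tame.*

*(a) $\|u'\|^2=\int_0^\infty|(u^*)'|^2/\rho_u$.*

*(b) For regular $t$, $\rho_u(m(t))\le N(t)^{-2}$. Equality holds if and only if $|u'|$ is constant on $u^{-1}(t)$.*

*(c) If $0\le t<M$ and $\{u>t\}$ is bounded, then*
$$\int_0^{m(t)}\rho_u(s)s^2\,ds\le T(\{u>t\}).$$
*Equality holds if $u$ is a torsion function and $t=0$.*

*Proof.* Both sides of (a) equal $\int_0^Mp(t)\,dt$. Part (b) is the Cauchy–Schwarz inequality.

The left side of (c) equals $\int_t^Mm^2/p$. This is Kohler-Jobin's modified torsional rigidity (see [4]). Let $g_n=\min(m/p,n)$. Let $v=\int_t^ug_n$ on $\{u>t\}$ and $v=0$ elsewhere. Then
$$T(\{u>t\})\ge2\int v-\int|v'|^2=\int_t^M(2g_nm-g_n^2p).$$
The right side increases to $\int_t^Mm^2/p$ as $n\to\infty$.

For a torsion function, integrating the equation over a superlevel set gives $p=m$. Hence $\int_0^Mm^2/p=\int_0^Mm=\int u$, which is the torsional rigidity. ∎

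The next lemma is the Saint-Venant inequality of Mugnolo and Plümer [7, Theorem 4.6]. We include a proof to have the equality case in the form we need.

**Lemma 2.2.** *Let $\Gamma$ be a compact connected rooted graph in which every edge lies on a cycle. Then $T(\Gamma)\le|\Gamma|^3/12$, with equality if and only if $\Gamma$ is a tower.*

*Proof.* Let $\psi$ be the torsion function. A cycle that crosses a regular level crosses it at least twice. So $N\ge2$ and $\rho_\psi\le1/4$, and Lemma 2.1(c) gives the inequality. On a tower, $\psi(y)=(h^2-y^2)/2$ and equality holds.

Conversely, suppose equality holds. Then each regular level $t$ consists of two points, at both of which $|\psi'|=m(t)/2$. So $y=m(\psi)/2$ is a continuous map onto $[0,|\Gamma|/2]$, with $|y'|=1$ off a finite set.

The level $y=|\Gamma|/2$ is the root. By the branch count, the level $y=0$ is one point. Each intermediate level is either one point of degree four or two points of degree two. In the latter case each point has one ascending and one descending branch, because $\psi$ has no local minimum off the root. Thus $\Gamma$ is a tower with coordinate $y$. ∎

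For $x$ in the interior of a bridge $b$, let $D_x$ be the bounded component of $G\setminus\{x\}$. The torsion function of $D_x$ differs from that of $H_b$ by a constant on $H_b$. On $b$, at distance $z$ from the root, its slope has modulus $|H_b|+z$. Therefore
$$T(D_x)=T(H_b)+\tfrac13\big(|D_x|^3-|H_b|^3\big),\tag{2.1}$$
and the same formula holds for $D_b$.

For the torsion function $\psi$ of $H_b$ we have $\rho_\psi\le1$, and $\rho_\psi\le1/4$ near $0$ by the branch count. Hence $T(H_b)<|H_b|^3/3$. By (2.1), the ratio $T(D_x)/|D_x|^3$ increases as $x$ moves towards the foot, and
$$T(D_x)\le\tau|D_x|^3,\qquad\tau<\tfrac13.\tag{2.2}$$

**Lemma 2.3.** *Let $u$ be tame.*

*(a) If $t$ is regular and $N(t)=1$, then $\{u>t\}=D_x$ for an interior point $x$ of a bridge.*

*(b) $\int_0^S\rho_u(s)s^2\,ds\le\tau S^3$ for all $S>0$.*

*(c) If $u>0$ everywhere, then $\rho_u$ is not equal to $1/4$ almost everywhere.*

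*Proof.* (a) The only point $x$ of the level is interior to an edge. It separates the bounded set $\{u>t\}$ from $\{u<t\}$. Since there are at least two half-lines, $x$ is not on a half-line. So its edge is a bridge.

(b) Let $Y$ consist of $0$ and the numbers $m(t)$ with $t$ regular and $N(t)=1$. The inequality holds for $S\in Y$ by (a), Lemma 2.1(c) and (2.2). By continuity it holds on $\overline Y$. For general $S$, let $S_0=\sup(Y\cap[0,S])$. On $(S_0,S)$ we have $\rho_u\le1/4\le3\tau$, and the inequality follows.

(c) Suppose $\rho_u=1/4$ almost everywhere. Then $u$ is constant on no interval. Also $N=2$ at every regular level, since $N=1$ gives $\rho_u=1$ and $N\ge3$ gives $\rho_u\le1/9$.

By the branch count, the degrees on each level add up to $2$ or $4$. Every degree is at least two, so every degree is even. But the degrees in $G$ of the vertices of a head add up to an odd number. ∎

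**Lemma 2.4.** *If a ground state of some mass exists, then $Q_X$ has a positive tame maximizer $u$ that satisfies*
$$-u''+\kappa^2u=\chi_Xu^5,\qquad\kappa^2=\frac{2\|u'\|^2}{\|u\|^2},\qquad\int_Xu^6=3\|u'\|^2,\tag{2.3}$$
*with Kirchhoff conditions at the vertices.*

*Proof.* By (K1) and (K2), $Q_X$ has a maximizer. Take its absolute value and normalize its mass to $\mu_X$. This gives the last identity in (2.3), and the differential equation is then the Euler–Lagrange equation.

At a zero of $u$ all one-sided derivatives would vanish, by nonnegativity and the Kirchhoff conditions. ODE uniqueness and connectedness would then give $u\equiv0$. So $u>0$.

On each closed bounded edge $u$ is real analytic. On each half-line it is an exponential or a piece of a soliton. Hence $u$ is tame. ∎

## 3. A comparison principle and the proof of Theorem A

The usual rearrangement argument gives $Q_G(u)\le C_{\mathbb R}$ when $\rho_u\le1/4$ pointwise. We show that an averaged bound as in Lemma 2.3(b) is enough.

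Fix $\kappa>0$. Let $\mathcal C$ be the cone of nonincreasing functions in $H^1(0,\infty)$. For measurable $\rho:(0,\infty)\to[0,1]$, put
$$A_\rho(w)=\int_0^\infty\Big(\frac{|w'|^2}\rho+\kappa^2w^2\Big),\qquad\Sigma(\rho)=\inf_{w\in\mathcal C\setminus\{0\}}\frac{A_\rho(w)}{\|w\|_6^2}.$$

For $a,b>0$ we have $(a+b)^3\ge\frac{27}4ab^2$, with equality when $b=2a$. Together with the sharp inequality on the half-line, this gives, for a constant $r\in(0,1]$,
$$\Sigma(r)^3=\frac{27\kappa^4}{16\,r\,C_{\mathbb R}}.\tag{3.1}$$
If $u$ is tame and $\kappa^2=2\|u'\|^2/\|u\|^2$, then testing with $u^*$ gives $\Sigma(\rho_u)^3\le27\kappa^4/(4Q_G(u))$. Hence
$$Q_G(u)\le4rC_{\mathbb R}\Big(\frac{\Sigma(r)}{\Sigma(\rho_u)}\Big)^3.\tag{3.2}$$

**Lemma 3.1.** *Suppose $\inf\rho>0$. Then $\Sigma(\rho)$ has a minimizer $w$ with $A_\rho(w)=\|w\|_6^6=\Sigma(\rho)^{3/2}$. Put $f(t)=t^5-\kappa^2t$ and $\Phi(s)=\int_0^sf(w)$. Then*
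$$-w'=\rho\,\Phi,\qquad\Phi\in L^2,\qquad\Phi>0\quad\text{and}\quad\Big(\frac{\Phi(s)}s\Big)'<0\quad\text{on }(0,\infty).$$

*Proof.* A minimizing sequence normalized in $L^6$ is bounded in $H^1$. Every $w\in\mathcal C$ satisfies $w(s)^2\le\|w\|^2/s$, so a subsequence converges in $L^6$. Lower semicontinuity gives a minimizer. We multiply it by a constant to obtain the stated normalization.

Let $g=-w'\ge0$. Let $\zeta\in L^2$ have bounded support, with $g+\varepsilon\zeta\ge0$ for small $\varepsilon>0$. The variation $w+\varepsilon\int_s^\infty\zeta$ stays in $\mathcal C$, and gives
$$\int_0^\infty\Big(\frac g\rho-\Phi\Big)\zeta\ge0.$$
Taking arbitrary $\zeta\ge0$ gives $g\ge\rho\Phi$. Taking $\zeta=-g\chi_{(0,R)}$ then gives equality where $g>0$. Thus $-w'=\rho\Phi_+$.

If $f(w(0))\le0$, then $\Phi\le0$ everywhere. So $w$ is constant, hence zero, which is impossible. Therefore $\Phi>0$ near $0$.

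Suppose $s_0$ is a first positive zero of $\Phi$. Then $f(w(s_0))\le0$, so $f(w)\le0$ and $\Phi\le0$ on $[s_0,\infty)$. Hence $w$ is constant there, and $w(s_0)=\Phi(s_0)=0$. Gronwall's lemma for the system $w'=-\rho\Phi_+$, $\Phi'=f(w)$ gives $w\equiv0$, a contradiction.

So $\Phi>0$, $w$ is strictly decreasing, and $\Phi=-w'/\rho\in L^2$.

The last claim is equivalent to $f(w(s))<\Phi(s)/s$. This is clear if $f(w(s))\le0$. Otherwise $f(w(\sigma))>f(w(s))$ for all $\sigma<s$, because $f$ is increasing on $[\sqrt\kappa,\infty)$, and we average over $\sigma$. ∎

Given $\rho:(0,\infty)\to[0,1]$ and $r\in(0,1]$, put
$$\rho_\theta=\theta\rho+(1-\theta)r,\qquad\Sigma_\theta=\Sigma(\rho_\theta),\qquad0\le\theta<1.$$
Choose $w_\theta,\Phi_\theta$ for $\rho_\theta$ as in Lemma 3.1, and set
$$J_\theta=\int_0^\infty(\rho-r)\Phi_\theta^2.$$

**Lemma 3.2.**

*(a) If $J_\theta<0$ for all $\theta\in(0,1)$, then $\Sigma(\rho)>\Sigma(r)$.*

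*(b) If $\Sigma(\rho)<\Sigma(r)$, then some $\theta\in(0,1)$ satisfies both $\Sigma_\theta<\Sigma(r)$ and $J_\theta>0$.*

*Proof.* Let $0\le\theta'<\theta\le\theta_1<1$ and $c=(1-\theta_1)r$, so that $\rho_\theta,\rho_{\theta'}\ge c$. Test $\Sigma_{\theta'}$ with $w_\theta$, using $-w_\theta'=\rho_\theta\Phi_\theta$ and the identity
$$\frac1{\rho_{\theta'}}=\frac1{\rho_\theta}+\frac{\rho_\theta-\rho_{\theta'}}{\rho_\theta^2}+\frac{(\rho_\theta-\rho_{\theta'})^2}{\rho_\theta^2\rho_{\theta'}}.$$
This gives
$$\Sigma_{\theta'}\le\Big(1+\frac{(\theta-\theta')^2}{c^2}\Big)\Sigma_\theta+\frac{(\theta-\theta')J_\theta}{\|w_\theta\|_6^2}.\tag{3.3}$$
Also, $\rho_\theta\ge\theta\rho$ implies
$$\theta\,\Sigma_\theta\le\Sigma(\rho).\tag{3.4}$$

(a) Apply (3.3) on $n$ equal subintervals of $[\theta',\theta]$. Since $(1+c^{-2}n^{-2})^n\to1$, we get $\Sigma_{\theta'}\le\Sigma_\theta$. So $\Sigma_\theta$ is nondecreasing. Since $J_{1/2}<0$, (3.3) also gives $\Sigma_{\theta'}<\Sigma_{1/2}$ for $\theta'$ slightly less than $1/2$. Letting $\theta\to1$ in (3.4), we obtain $\Sigma(\rho)\ge\Sigma_{1/2}>\Sigma_0=\Sigma(r)$.

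(b) By (3.4) there is $\theta_1\in(0,1)$ with $\Sigma_{\theta_1}<\Sigma_0$. Choose $n$ with $(1+c^{-2}n^{-2})^n\Sigma_{\theta_1}<\Sigma_0$. Suppose that $J_\theta\le0$ whenever $\Sigma_\theta<\Sigma_0$. Then (3.3) and induction give
$$\Sigma_{\theta_1(1-j/n)}\le(1+c^{-2}n^{-2})^j\,\Sigma_{\theta_1}<\Sigma_0,\qquad j=0,\dots,n.$$
For $j=n$ this is absurd. ∎

**Proposition 3.3.** *Let $u$ be tame and $r\in(0,1]$. Suppose that*
$$I(S):=\int_0^S(\rho_u(s)-r)s^2\,ds\le0\qquad\text{for all }S>0.$$
*Then $Q_G(u)\le4rC_{\mathbb R}$. The inequality is strict unless $\rho_u=r$ almost everywhere.*

*Proof.* Take $\kappa^2=2\|u'\|^2/\|u\|^2$ and $\rho=\rho_u$. If $\rho_u=r$ almost everywhere, apply (3.2).

Otherwise $I\not\equiv0$. By Lemma 3.1, the function $q_\theta(s)=(\Phi_\theta(s)/s)^2$ has negative derivative and tends to zero at infinity. Since $\Phi_\theta\in L^2$, Fubini's theorem gives
$$J_\theta=\int_0^\infty(\rho_u-r)s^2q_\theta(s)\,ds=\int_0^\infty I(S)\,\big(-q_\theta'(S)\big)\,dS<0.$$
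Now apply Lemma 3.2(a) and (3.2). ∎

**Proof of Theorem A.** We have $\tau<1/3$ by (2.2). Lemma 2.3(b) and Proposition 3.3 with $r=3\tau$ give $C_G\le12\tau C_{\mathbb R}$, which is the stated bound.

If $\tau=1/12$, then $C_K=C_G=C_{\mathbb R}$ by (K1). A ground state would give, by Lemma 2.4, a positive tame $u$ with $Q_G(u)\ge Q_X(u)=C_{\mathbb R}$. Proposition 3.3 would force $\rho_u=1/4$ almost everywhere, contradicting Lemma 2.3(c). ∎

## 4. Proof of Theorem B

The constants $C_X$ do not change when the whole graph is dilated. We use the soliton $\phi(y)=\operatorname{sech}^{1/2}(2y)$, for which
$$\int_{\mathbb R}\phi^2=\frac\pi2,\qquad\int_{\mathbb R}|\phi'|^2=\int_{\mathbb R}\phi^6=\frac\pi4.\tag{4.1}$$

**(a)** Let $H_b$ be a tower. Dilate $G$ so that its height $h$ is large and $|b|\ge1$. Put $a=\phi(h)$. Following the idea of [1, 2], set $u=\phi(y)$ on the tower. On $b$, at distance $z$ from the root, set $u=a(1-z)_+$. Set $u=0$ elsewhere.

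Since $\int_h^\infty(|\phi'|^2+\phi^2)\ge a^2$ and $\int_h^\infty\phi^6=O(a^6)$, we have
$$\|u'\|^2+\|u\|^2\le\frac{3\pi}4-2a^2+\frac43a^2,\qquad\int_Ku^6=\frac\pi4-O(a^6).$$
For large $h$ it follows that
$$Q_K(u)\ge\frac{27}4\cdot\frac{\pi/4-O(a^6)}{(3\pi/4-2a^2/3)^3}>\frac4{\pi^2}.$$

**(b)** Call a head a *leaf* if it contains no bridge. Every head contains a leaf. A leaf has positive length, because $G$ has no vertex of degree one. Every cut edge of a head is a bridge of $G$. Hence every edge of a leaf lies on a cycle of that leaf.

Fix a bridge $b$. Let $H^0$ be the rooted graph obtained from $H_b$ by contracting all bridges in it. It does not depend on the lengths of the bridges, and each of its edges lies on a cycle.

We claim that $H^0$ is not a tower. Let $\Gamma\subset H_b$ be a leaf with root $o$. Then $\Gamma$ embeds in $H^0$, and $\Gamma\setminus\{o\}$ is a union of components of $H^0\setminus\{o\}$ that miss the root of $H^0$. Removing a point from a tower leaves at most one component that misses the root. The closure of that component is a tower rooted at the removed point. So if $H^0$ were a tower, $\Gamma$ would be one too, contrary to the hypothesis.

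By Lemma 2.2, therefore, $T(H^0)<|H^0|^3/12$.

Let $\beta$ be the total length of the bridges. Let $v$ vanish outside $D_b$, with $\|v'\|=1$. Define $v_0$ on $D_b$ to vanish at the foot of $b$, to have derivative zero on bridges, and to have derivative $v'$ on all other edges. This is possible because bridges lie on no cycle.

The function $v_0$ descends to $H^0$ and vanishes at its root. Moreover, $|v-v_0|\le\beta^{1/2}$ and $|v|\le|D_b|^{1/2}$. Estimating $\int v$ gives
$$T(D_b)^{1/2}\le T(H^0)^{1/2}+|H^0|\beta^{1/2}+\beta\,(|H^0|+\beta)^{1/2}.$$
For small $\beta$ we obtain $T(D_b)<|H^0|^3/12\le|D_b|^3/12$. There are finitely many bridges, so Theorem A completes the proof. ∎

## 5. An a priori bound

The next estimate prevents concentration. It does not deteriorate as $C_X\downarrow C_{\mathbb R}$, which is what we need on $\partial U_X$.

Suppose no head is a tower. Taking minima over the leaves $\Gamma$, put
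$$L_0=\min_\Gamma|\Gamma|,\qquad\eta=\frac59\min_\Gamma\Big(\frac{|\Gamma|}{12}-\frac{T(\Gamma)}{|\Gamma|^2}\Big).$$
By Lemma 2.2, $\eta>0$.

**Proposition 5.1.** *Suppose no head is a tower. If $u$ is tame and $Q_G(u)>C_{\mathbb R}$, then $u$ attains its maximum in $K$, and*
$$\kappa:=\frac{\sqrt2\,\|u'\|}{\|u\|}\le\max\Big\{\frac8{L_0},\ \frac{|K|^2}{\eta^3}\Big\}.$$

*Proof.* **Step 1: the highest level with one preimage.** By Proposition 3.3 with $r=1/4$, some regular level has $N=1$. Let $t_1$ be the supremum of such levels.

For $t$ slightly below $t_1$, the nested sets $\{u>t\}$ have the form $D_x\subset K$, and each contains a leaf. So $u$ attains its maximum in $K$, and $u\ge t_1$ on some leaf $\Gamma$. Let $o$ be the root of $\Gamma$, and put $L=|\Gamma|$ and $S=|\{u\ge t_1\}|$. Then
$$L\le S\le|K|,\qquad\rho_u\le\tfrac14\ \text{ on }(0,S).$$

**Step 2: a definite gain on $(0,S)$.** Let $v=(u-u(o))_+$ on $\Gamma$ and $v=0$ elsewhere. Put $\rho_v=0$ if $v\equiv0$. Since every edge of $\Gamma$ lies on a cycle, $\rho_v\le1/4$. By Lemma 2.1(c), $\int_0^L\rho_vs^2\le T(\Gamma)$. Therefore
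$$\frac95\eta\le\frac1{L^2}\int_0^L\Big(\frac14-\rho_v\Big)s^2\,ds\le\frac L4-\int_0^L\rho_v.\tag{5.1}$$

Below, $N,m,p$ refer to $u$. Every regular level $t\in u(\Gamma)$ has at least two preimages in $\Gamma$. If $t<u(o)$, it has another one on a path from $o$ to infinity outside $\Gamma$.

Let $Y$ be the set of regular $t\in u(\Gamma)$ with $N(t)=2$, and let $A=m(Y)$. For $t\in Y$ we thus have $t>u(o)$, and both preimages lie in $\Gamma$. So the level $t$ of $u$ coincides with the level $t-u(o)$ of $v$, and
$$\int_0^L\rho_v\ge\int_Y\frac{dt}{p(t)}=\int_A\rho_u.$$

Let $Z=\{s\in(0,S):u^*(s)\in u(\Gamma)\}\setminus A$. By equimeasurability, $|A|+|Z|\ge L$. On $Z$ we have $\rho_u\le1/9$, so $\frac14\le\frac95(\frac14-\rho_u)$ there. Now (5.1) gives
$$\frac95\eta\le\int_A\Big(\frac14-\rho_u\Big)+\frac{|Z|}4\le\frac95\int_0^S\Big(\frac14-\rho_u\Big).$$

Among functions with values in $[0,1/4]$ and integral at least $\eta$, the integral against $s^2$ is smallest for $\frac14\chi_{(0,4\eta)}$. Hence
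$$\int_0^S\Big(\frac14-\rho_u\Big)s^2\,ds\ge\frac{16}3\eta^3.\tag{5.2}$$

**Step 3: the loss on $(S,\infty)$ is small for large $\kappa$.** Assume $\kappa>8/L_0$. Let $r=1/4$, and let $\rho=\rho_u$ on $(0,S)$ and $\rho=1$ on $[S,\infty)$. By (3.2),
$$\Sigma(\rho)\le\Sigma(\rho_u)<\Sigma(1/4).$$
Take $\theta$ from Lemma 3.2(b), and write $w=w_\theta$ and $\Phi=\Phi_\theta$. By (3.1),
$$\kappa^2\|w\|^2\le\Sigma_\theta^{3/2}<\frac{3\sqrt3\,\pi}4\kappa^2<5\kappa^2.$$
So on $[S,\infty)$ we have $w^4\le25/S^2<\kappa^2/2$, and therefore $\Phi'=f(w)\le-\kappa^2w/2$. Also $1/4\le\rho_\theta\le1$ there, so $-w'\le\Phi\le-4w'$.

It follows that $-(\Phi^2)'\ge-\kappa^2ww'$ on $[S,\infty)$. Integrating gives $w(S)\le\sqrt2\,\Phi(S)/\kappa$. Since $\Phi$ decreases on $[S,\infty)$,
$$\int_S^\infty\Phi^2\le4\Phi(S)w(S)\le\frac{4\sqrt2}\kappa\Phi(S)^2.$$

On $(0,S)$ we have $\Phi(s)\ge s\Phi(S)/S$ by Lemma 3.1. With (5.2), this yields
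$$0<J_\theta\le\Phi(S)^2\Big(-\frac{16\eta^3}{3S^2}+\frac{3\sqrt2}\kappa\Big).$$
Hence $\kappa<\frac{9\sqrt2}{16}S^2/\eta^3<|K|^2/\eta^3$. ∎

## 6. Proof of Theorem C

We transfer functions between two metrics by stretching each bounded edge linearly. If all length ratios lie in $[\lambda^{-1},\lambda]$, then each of $\int u^2$, $\int_Xu^6$, $\int|u'|^2$ and $\int|u|$ changes by a factor in $[\lambda^{-1},\lambda]$. So $C_X$, $T(H_b)$ and $T(D_b)$ are continuous on $\mathcal L$. In particular, $U_X$ is open.

Suppose a bridge has length $|b|=\frac35|H_b|$. Let $u=1$ on $H_b$, let $u$ be linear on $b$, and let $u=0$ outside $D_b$. Then
$$Q_K(u)=\frac{\frac35\big(1+\frac3{35}\big)}{\big(1+\frac15\big)^2}=\frac{19}{42}>\frac4{\pi^2}.\tag{6.1}$$
So $U_X\neq\emptyset$.

### Part (a)

A circle is a tower for every choice of lengths. So if some head is a circle, then $U_X=\mathcal L$ by Theorem B(a).

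Suppose no head is a circle. A tower other than a circle contains two edge-disjoint paths of equal length between two distinct vertices. Hence no head is a tower if the edge lengths are linearly independent over $\mathbb Q$.

Starting from such a metric and shrinking the bridges, Theorem B(b) shows that the open set
$$\{\boldsymbol\ell:T(D_b)<|D_b|^3/12\text{ for all }b\}$$
is nonempty. By Theorem A it is disjoint from $U_X$, and hence from $\overline{U_X}$. Since $\mathcal L$ is connected, $\partial U_X\ne\emptyset$ as well.

### Part (b)

Suppose a ground state exists for the metric $\boldsymbol\ell$, and take $u$ from Lemma 2.4. Let $F(\boldsymbol\ell')$ be the value of $Q_X$ on the transfer of $u$ to $\boldsymbol\ell'$. The function $F$ is smooth, $F(\boldsymbol\ell')\le C_X(\boldsymbol\ell')$, and $F(\boldsymbol\ell)=C_X(\boldsymbol\ell)\ge C_{\mathbb R}$.

On each bounded edge $e$, the quantity
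$$h_e=|u'|^2+\tfrac13u^6-\kappa^2u^2$$
is constant. By (2.3),
$$\frac{\partial\log F}{\partial\ell_e}(\boldsymbol\ell)=\frac1{\ell_e}\Big(\frac{\int_eu^6}{\int_Xu^6}-\frac{2\int_eu^2}{\|u\|^2}+\frac{\int_e|u'|^2}{\|u'\|^2}\Big)=\frac{h_e}{\|u'\|^2}.\tag{6.2}$$

We claim that some $h_e$ is nonzero. First, some regular level $t$ has $N(t)=1$. Otherwise $\rho_u\le1/4$, and Proposition 3.3 with Lemma 2.3(c) would give $Q_X(u)\le Q_G(u)<C_{\mathbb R}$. For this level, $\{u>t\}=D_x$, and this set meets no half-line.

Suppose all $h_e$ vanish. Then $|u'|^2=\kappa^2u^2-u^6/3$ on $D_x$, so $M^4\le3\kappa^2$. The function $u$ is constant on no interval of $D_x$, since that would require both $u^4=\kappa^2$ and $u^4=3\kappa^2$.

At a point of $D_x$ where $u<M$, all one-sided derivatives have the same nonzero modulus. By the Kirchhoff condition, the point has equally many ascending and descending branches. The branch count now shows that $N=1$ at all regular levels in $[t,M)$. This contradicts $N(M-)\ge2$, and proves the claim.

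So $\nabla F(\boldsymbol\ell)\ne0$. The set $\{F>F(\boldsymbol\ell)\}$ is contained in $U_X$ and has Lebesgue density $1/2$ at $\boldsymbol\ell$. Hence $\boldsymbol\ell\in\overline{U_X}$.

Moreover, $\boldsymbol\ell$ is not a density point of the closed set $\mathcal L\setminus U_X$. The Lebesgue density theorem gives the second assertion of (b).

### Part (c)

Let $\boldsymbol\ell\in\partial U_X$. Since $U_X$ is open, $C_X(\boldsymbol\ell)=C_{\mathbb R}$. By Theorem B(a), no head is a tower for this metric, so $\eta(\boldsymbol\ell)>0$.

Take $\boldsymbol\ell_n\in U_X$ with $\boldsymbol\ell_n\to\boldsymbol\ell$. On the corresponding graphs, with cores $K_n$, choose tame $u_n$ with $\|u_n\|=1$ and $Q_X(u_n)>C_{\mathbb R}$.

The quantities $\eta$, $L_0$ and $|K|$ are continuous in the metric. By Proposition 5.1, for large $n$ the norms $\|u_n'\|$ are uniformly bounded, and $M_n=\max u_n$ is attained in $K_n$. Also
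$$M_n^4\ge\int u_n^6>C_{\mathbb R}\|u_n'\|^2.\tag{6.3}$$

We show next that $\|u_n'\|$ is bounded away from zero.

*The case $X=K$.* Since $M_n^2\le2\|u_n\|\|u_n'\|$,
$$C_{\mathbb R}\|u_n'\|^2<|K_n|M_n^6\le8|K_n|\,\|u_n'\|^3.$$
This gives the lower bound.

*The case of at least three half-lines.* Let $a_n=\min_{K_n}u_n$, and suppose first that $a_n>0$. Every regular level of $v_n=\min(u_n,a_n)$ has a preimage on each half-line. So $\rho_{v_n}\le1/9$, and $Q_G(v_n)\le\frac49C_{\mathbb R}$ by Proposition 3.3.

We have $\frac{a_n}{M_n}u_n\le v_n\le u_n$ and $|v_n'|\le|u_n'|$. Therefore
$$C_{\mathbb R}<Q_G(u_n)\le\Big(\frac{M_n}{a_n}\Big)^6\,\frac49C_{\mathbb R}.$$
Thus $a_n\le\gamma M_n$ with $\gamma=(4/9)^{1/6}<1$. This also holds if $a_n=0$. Since $K_n$ is connected, (6.3) gives
$$(1-\gamma)C_{\mathbb R}^{1/4}\|u_n'\|^{1/2}\le M_n-a_n\le|K_n|^{1/2}\|u_n'\|.$$
This again gives the lower bound.

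*Passing to the limit.* By (6.3), $M_n$ is bounded away from zero. Transfer $u_n$ to the metric $\boldsymbol\ell$, keeping the same name. We obtain a maximizing sequence for $Q_X$ that is bounded in $H^1(G)$. A subsequence converges weakly in $H^1(G)$ and uniformly on $K$ to some $u$, and $u\ne0$.

Let $m_1=\|u\|^2>0$ and $k_1=\|u'\|^2>0$. Along a further subsequence, $\|u_n-u\|^2\to m_2$ and $\|u_n'-u'\|^2\to k_2$. The Brezis–Lieb lemma [5] gives
$$\int_Xu_n^6=\int_Xu^6+\int_X(u_n-u)^6+o(1).$$
Applying the inequality $Q_X\le C_{\mathbb R}$ to $u$ and to $u_n-u$, we get
$$(m_1+m_2)^2(k_1+k_2)\le m_1^2k_1+m_2^2k_2.$$
This forces $m_2=k_2=0$. So the convergence is strong and $u$ maximizes $Q_X$. By (K1), a multiple of $u$ is a ground state of mass $\mu_{\mathbb R}$. ∎

## 7. Proof of Theorem D

The stem $b$ is the only bridge. Put $\Lambda=L+\ell=|K|$. By (2.1),
$$\Delta:=T(D_b)-\frac{\Lambda^3}{12}=\frac{(L+\ell)^3-(L+\ell_0)^3}4.$$
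For $\ell\le\ell_0$, Theorem A therefore shows that $\mu_G=\mu_K=\mu_{\mathbb R}$ and that there are no ground states.

**(a)** Let $\ell>\ell_0$, so that $\Delta>0$. Let $\psi$ be the torsion function of $D_b$. Dilate the graph by a small factor $\varepsilon$, and put $a=\phi(\varepsilon\Lambda/2)=1+O(\varepsilon^2)$. Define
$$u(x)=a+2\varepsilon^2\psi(x/\varepsilon)\ \text{ on }\varepsilon K,\qquad u(x)=\phi(x+\varepsilon\Lambda/2)\ \text{ on both half-lines}.$$
For $q=2,6$ we have
$$\int_{\varepsilon K}|u'|^2=4\varepsilon^3T(D_b),\qquad\int_{\varepsilon K}u^q=\varepsilon\Lambda a^q+2q\varepsilon^3T(D_b)+O(\varepsilon^5).$$

The interval $(-\Lambda/2,\Lambda/2)$ has torsion function $\psi_0(y)=(\Lambda^2/4-y^2)/2$ and torsional rigidity $\Lambda^3/12$. Since $\phi(x)=1-x^2+O(x^4)$,
$$\phi(\varepsilon y)=a+2\varepsilon^2\psi_0(y)+O(\varepsilon^4)\quad\text{in }C^1[-\Lambda/2,\Lambda/2].$$
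So the integrals of $|\phi'|^2$ and $\phi^q$ over $|x|<\varepsilon\Lambda/2$ satisfy the same formulas up to $O(\varepsilon^5)$, with $\Lambda^3/12$ in place of $T(D_b)$. By (4.1), up to errors $O(\varepsilon^5)$,
$$\|u'\|^2=\frac\pi4+4\Delta\varepsilon^3,\qquad\|u\|^2=\frac\pi2+4\Delta\varepsilon^3,\qquad\int u^6=\frac\pi4+12\Delta\varepsilon^3.$$
Hence, for small $\varepsilon$,
$$Q_G(u)=C_{\mathbb R}\Big(1+\frac{16}\pi\Delta\varepsilon^3+O(\varepsilon^5)\Big)>C_{\mathbb R}.$$

**(b)** Write $C_K(\ell)$ for the constant as a function of the stem length. Suppose a ground state exists at length $\ell$. Take $u$ from Lemma 2.4, and let $a>0$ be its value at the foot.

On each half-line, $u=ae^{-\kappa x}$. By the Kirchhoff condition, $|u'|=k\kappa a$ on the stem at the foot. Hence
$$h_b=(k^2-1)\kappa^2a^2+\tfrac13a^6>0.$$
By (6.2), $C_K(\ell')>C_K(\ell)$ for all $\ell'$ slightly larger than $\ell$.

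Now take any $\ell'>\ell$. The maximum of $C_K$ on $[\ell,\ell']$ exceeds $C_{\mathbb R}$. By (K2), a ground state exists wherever this maximum is attained. By the previous paragraph, it can be attained only at $\ell'$. We have shown:
$$\text{if a ground state exists at length }\ell,\text{ then }C_K(\ell')>C_{\mathbb R}\text{ for all }\ell'>\ell.\tag{7.1}$$

Let $\ell_*=\inf\{\ell:C_K(\ell)>C_{\mathbb R}\}$. Then $\ell_*\ge\ell_0>0$. Also $\ell_*<\frac35L$, by (6.1) and continuity.

The metric with stem length $\ell_*$ lies in $\partial U_K$. By Theorem C(c), it has $\mu_K=\mu_{\mathbb R}$ and a ground state of that mass. In particular, $\ell_*\ne\ell_0$.

Finally, (7.1) shows that $\mu_K<\mu_{\mathbb R}$ for all $\ell>\ell_*$, and that no ground state exists for $\ell<\ell_*$. ∎

## References

[1] R. Adami, E. Serra, P. Tilli, *NLS ground states on graphs*, Calc. Var. Partial Differential Equations 54 (2015), 743–761.

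[2] R. Adami, E. Serra, P. Tilli, *Threshold phenomena and existence results for NLS ground states on metric graphs*, J. Funct. Anal. 271 (2016), 201–223.

[3] R. Adami, E. Serra, P. Tilli, *Negative energy ground states for the $L^2$-critical NLSE on metric graphs*, Comm. Math. Phys. 352 (2017), 387–406; arXiv:1605.07666.

[4] L. Brasco, *On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique*, ESAIM Control Optim. Calc. Var. 20 (2014), 315–338.

[5] H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[6] S. Dovetta, L. Tentarelli, *$L^2$-critical NLS on noncompact metric graphs with localized nonlinearity: topological and metric features*, Calc. Var. Partial Differential Equations 58 (2019), art. 108; arXiv:1811.02387.

[7] D. Mugnolo, M. Plümer, *On torsional rigidity and ground-state energy of compact quantum graphs*, arXiv:2112.00782.

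[8] D. Pierotti, N. Soave, *Ground states for the NLS equation with combined nonlinearities on non-compact metric graphs*, arXiv:2011.00276.

[9] D. Pierotti, N. Soave, G. Verzini, *Local minimizers in absence of ground states for the critical NLS energy on metric graphs*, arXiv:1909.11533.
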